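\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}
\newcommand{\AiD}{AI^\dagger}
\newcommand{\AiiD}{AII^\dagger}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Parametric Moments in the Non-Hermitian Threefold Way\\
by Translation of a Wishart Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

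\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fyodorov's bulk limit theorem for joint moments of
characteristic polynomials of correlated Gaussian matrices in the classes
$A$, $\AiD$, and $\AiiD$. The theorem expresses the limit as a
compact-group integral which depends on the spectral and temporal
separations only through their sum $u+a$. For positive spectral arguments,
we show that the spatial part of this integral is present exactly at finite
$N$: it is the factor acquired by a Wishart weight under a translation. The
large-$N$ step then uses only the concentration of a high power of a fixed
function at its maximum. H\"older's inequality and Vitali's theorem supply
complex arguments, uniformity, and derivatives. No expansion about a saddle
manifold is made. The three classes are treated together, starting from the
matrix ensembles, and any finite number of observation times is allowed.
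\end{abstract}

\section{Introduction}

Transposition symmetry divides the bulk statistics of non-Hermitian random
matrices into three classes \cite{HKKU}, represented by complex Ginibre
matrices ($A$), complex symmetric matrices ($\AiD$), and complex self-dual
matrices ($\AiiD$). Averages of characteristic polynomials are tractable in
all three, because they can be rewritten as integrals over an auxiliary
matrix whose size does not grow with $N$. Such a duality was found in class
$A$ by Nishigaki and Kamenev \cite{NK}, and in the other two classes in
\cite{LZ,AAKP,KKR,For}. In the bulk it leads to integrals of
Harish-Chandra--Itzykson--Zuber type, on which Chen, Xiao, Liu, and Ryu
\cite{CXLR} based their replica calculation of the static pair correlations.

The parametric problem, in which two correlated matrices are compared, was
treated in class $A$ by Fyodorov and Lacroix-A-Chez-Toine \cite{FL}, and in
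all three classes by Fyodorov \cite{Fyo}. The main theorem of the latter
paper is its Proposition~5.4, which rests on the exact integrals of its
Proposition~5.1. It gives the bulk limit of the two-time moments for each
positive integer replica number.

The proof in \cite{Fyo} derives the auxiliary integral class by class and
expands the action to second order about a manifold of saddle points.
Radial fluctuations of size $N^{-1/2}$ couple to the spectral arguments, so
they must be integrated out, and the final coefficient emerges from a
cancellation. Taylor remainders are then controlled in a growing window,
for physical and for complexified arguments. Afanasiev \cite{Afa} uses an
expansion of the same kind for the static problem in class $A$. For a
single Ginibre matrix one can use determinantal formulas instead, as
Dea\~no and Simm do \cite{DS}, but that route is particular to class $A$.

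Here we remove the fluctuation calculation. The proof has three steps:
(i) one Gaussian identity, written with quaternion units, gives the
auxiliary integral in all classes;
(ii) for positive spectral arguments, a suitable factorization of the
auxiliary matrix turns the integrand into $\det(S+M)^N$ with $S$ Wishart,
and translating $S$ produces the spatial factor $e^{N\tr M}$ exactly;
(iii) H\"older's inequality, applied to the original matrices, lets us
continue the limit to complex arguments.

Step (ii) is the new point, and it has precedents at equal times. When all
spectral arguments coincide, $M$ is a scalar and the Wishart representation
is that of Forrester and Rains \cite{FR} and Forrester
\cite[Section~3]{For}. The corresponding scalar translation is used in
\cite{DS}. For unequal arguments at equal times, the representation can
also be deduced from the zonal-polynomial factorization used in \cite{For}.
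We obtain it by a pointwise change of variables, which allows the
time-dependent weight to be carried along. Step (i) is the standard
Grassmann method, with the entrywise variances introduced for this problem
in \cite{FL,Fyo}. Step (iii) is a standard normal-family argument.

\subsection{What is quoted and what is proved}

No result of the papers above is used in the proof. Besides the Berezin
formula $\int e^{\psi^TK\psi/2}\,d\psi=\Pf K$, we quote two classical facts.
\begin{itemize}
\item[(W)] Let $Q$ be an $m\times m$ real, complex, or quaternion matrix
($d=1,2,4$) with density proportional to $e^{-N\tr Q^\dagger Q}$. Then
$S=Q^\dagger Q$ has density proportional to $(\det S)^{d/2-1}e^{-N\tr S}$
on the positive definite matrices \cite[Section~3.2]{Book}.
\item[(V)] If a locally bounded sequence of entire functions on $\C^k$
converges pointwise on $[1,2]^k$ to an entire function, it converges to
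that function locally uniformly on $\C^k$. This form of Vitali's theorem
follows from Montel's theorem, since an entire function is determined by
its values on a real cube.
\end{itemize}
We reprove both Proposition~5.1 and Proposition~5.4 of \cite{Fyo}. The
continuation to replica number zero is a conjecture there, and we make no
claim about it.

\section{The ensembles and their microscopic variables}

\subsection{Ensembles}

All complex Gaussian variables are centered and circularly symmetric. Put
$\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$J_N=\1_N\otimes\epsilon$. In class $A$, the $N\times N$ matrix $X$ has
independent complex Gaussian entries of variance $1/N$. In class $\AiD$,
$X=(X'+X'^T)/\sqrt2$ with $X'$ of class $A$. In class $\AiiD$, $X$ is
$2N\times2N$ and $XJ_N$ is antisymmetric, with independent complex Gaussian
entries of variance $1/(2N)$ above the diagonal. We use the monic
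polynomials of degree $N$
\[
 P(z;X)=\det(z-X)\quad(A,\ \AiD),\qquad
 P(z;X)=\Pf[(z-X)J_N]\quad(\AiiD).
\]

\subsection{Correlated families}

Fix a class and an integer $m\ge1$. Let $X_j=\sum_lc_{jl}X^{(l)}$ for
$1\le j\le m$, where the $X^{(l)}$ are independent copies of $X$ and the
real matrix $c$ has rows of unit length. We assume that $T=cc^T$ has
positive entries, so that $0<T_{jk}\le1$, and define the microscopic time
separations
\[
 \tau_{jk}=N(1/T_{jk}-1)\ge0 .
\]
Stationary Ornstein--Uhlenbeck evolution corresponds to
$T_{jk}=e^{-|t_j-t_k|/2}$. For $z,w\in\C^m$ consider the polynomial
\begin{equation}
 \cZ_N(z,w;T)=\E\prod_{j=1}^mP(z_j;X_j)\,\overline{P(\bar w_j;X_j)} .
 \label{eq:Z}
\end{equation}

The two-time moment of \cite{Fyo} is
\[
 \cZ_{N,n}(z_+,z_-;\alpha)=\E\,|P(z_+;X^{(1)})|^{2n}\,
 \bigl|P\bigl(z_-;\alpha X^{(1)}+\sqrt{1-\alpha^2}\,X^{(2)}\bigr)\bigr|^{2n}.
\]
To recover it from \eqref{eq:Z}, take $m=2n$ and signs $\sigma_j=+1$ for
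$j\le n$, $\sigma_j=-1$ for $j>n$. Then set $z_j=z_{\sigma_j}$ and
$w_j=\bar z_{\sigma_j}$, with $T_{jk}=1$ if $\sigma_j=\sigma_k$ and
$T_{jk}=\alpha$ otherwise.

\subsection{Notation for the auxiliary field}

To each class we attach an algebra $\F$ of real dimension $d$, and the
group $G$ of $m\times m$ unitary matrices over $\F$, with Haar probability
measure $dU$.
\begin{center}
\begin{tabular}{cccc}
\toprule
class & $\F$ & $d$ & $G$\\
\midrule
$\AiiD$ & $\R$ & $1$ & $O(m)$\\
$A$ & $\C$ & $2$ & $U(m)$\\
$\AiD$ & $\HH$ & $4$ & $Sp(m)\subset U(2m)$\\
\bottomrule
\end{tabular}
\end{center}
We realize $\F$ as the real span of the first $d$ of the matrices
\[
 e_1=\1_2,\qquad e_2=\diag(i,-i),\qquad e_3=\epsilon,\qquad e_4=e_2e_3 .
\]
An $m\times m$ matrix $Q$ over $\F$, with real components
$Q^1,\dots,Q^d$, then has the complex form $\hat Q=\sum_lQ^l\otimes e_l$.
The map $Q\mapsto\hat Q$ respects products and adjoints. For self-adjoint
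$S$ over $\F$, we write $\det S$ and $\tr S$ for the product and the sum of
its $m$ real eigenvalues, so that $\det\hat S=(\det S)^2$. Matrix norms are
operator norms.

\section{Main results: one group integral, three classes}

For a complex $m\times m$ matrix $B$, define the entire function
\[
 \cJ(B)=\int_G\exp\Bigl\{\sum_{j,k}B_{jk}|U_{jk}|^2\Bigr\}\,dU .
\]
For $m=2n$, put $\cI_n(s)=\cJ(s\,\sigma\sigma^T/4)$. This is the integral
$\cI_n^X$ of \cite{Fyo}. Indeed, with $\Lambda=\diag(\sigma)$, the sum
$\sum\sigma_j\sigma_k|U_{jk}|^2$ equals $\Tr(U\Lambda U^\dagger\Lambda)$
over $\R$ and $\C$, and
$\frac12\Tr(\hat U\hat\Lambda\hat U^\dagger\hat\Lambda)$ over $\HH$.
Throughout, $\chi_0=1-|z_0|^2$.

\begin{theorem}[Two-time bulk limit; Fyodorov]
\label{thm:two}
Fix $n\ge1$. Let $z_0$ range over a compact subset of the open unit disk,
and $\omega\in\C$, $v\in\R$ over compact sets. Let
$\alpha_N=1-v^2/(2N)+O(N^{-2})$ uniformly, with $\alpha_N\le1$, and put
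$u=|\omega|^2$ and $a=v^2\chi_0$. Then, for
$z_\pm=z_0\pm\omega/(2\sqrt N)$, uniformly as $N\to\infty$,
\begin{equation}
 \frac{\cZ_{N,n}(z_+,z_-;\alpha_N)}{\cZ_{N,n}(z_0,z_0;1)}
 =e^{-na/2}\,\cI_n(u+a)\,[1+o(1)].
 \label{eq:two}
\end{equation}
More generally, let $z_\pm=z_0+\zeta_\pm/\sqrt N$, replace $\bar z_\pm$ by
independent variables $w_\pm=\bar z_0+\eta_\pm/\sqrt N$, and evaluate the
denominator at the midpoints $(z_++z_-)/2$ and $(w_++w_-)/2$. Then the
ratio equals
\begin{equation}
 e^{-na/2}\,\cI_n\bigl((\zeta_+-\zeta_-)(\eta_+-\eta_-)+a\bigr)+o(1).
 \label{eq:twocomplex}
\end{equation}
The error, and each of its derivatives in $\zeta_\pm,\eta_\pm$, tends to
zero uniformly in $z_0,v$ and on compact subsets of $\C^4$.
\end{theorem}

The error in \eqref{eq:twocomplex} is written additively because $\cI_n$
can vanish at complex points. The derivatives are
$\partial_{\zeta_\pm}=N^{-1/2}\partial_{z_\pm}$ and
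$\partial_{\eta_\pm}=N^{-1/2}\partial_{\bar z_\pm}$. They include the
operator
$N^{-2}\partial_{z_+}\partial_{\bar z_+}\partial_{z_-}\partial_{\bar z_-}$
used in \cite{Fyo} for the density correlation.

We deduce Theorem~\ref{thm:two} from the following statement, in which the
positions and times need not form two groups. Set $\nu=m(d/2-1)$.

\begin{theorem}[Several times]
\label{thm:many}
Fix $m\ge1$. There are constants $C_N>0$, depending only on $N$, $m$, and
the class, such that for $z_j=z_0+\zeta_j/\sqrt N$ and
$w_j=\bar z_0+\eta_j/\sqrt N$,
\begin{equation}
 \frac{\cZ_N(z,w;T)}
 {C_N\exp\bigl\{mN|z_0|^2+\sqrt N\sum_j(\bar z_0\zeta_j+z_0\eta_j)\bigr\}}
 =\chi_0^\nu\,\cJ(\zeta\eta^T-\chi_0\tau)+o(1).
 \label{eq:many}
\end{equation}
The error is uniform for $z_0$ in a compact subset of the open unit disk,
bounded $\zeta,\eta\in\C^m$, and bounded $\tau$.
\end{theorem}

\section{The exact correlated integral}

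Write $Z=\diag(z)$, $W=\diag(w)$, and $J=J_m$, and define the polynomial
\begin{equation}
 D(Q)=\Pf\begin{pmatrix}\hat ZJ&i\hat Q\\-i\hat Q^T&\hat WJ\end{pmatrix},
 \qquad D(0)=\prod_jz_jw_j .
 \label{eq:D}
\end{equation}
Multiply this block matrix by $\diag(\1,J^{-1})$ on the left and by
$\diag(J^{-1},\1)$ on the right. Since $J^{-1}=-J$ and
$J\hat Q^TJ^{-1}=\hat Q^\dagger$, we obtain, for invertible $W$,
\begin{equation}
 D(Q)^2=\det\begin{pmatrix}\hat Z&i\hat Q\\i\hat Q^\dagger&\hat W\end{pmatrix}
 =\det\hat W\,\det\bigl(\hat Z+\hat Q\hat W^{-1}\hat Q^\dagger\bigr).
 \label{eq:Dsquare}
\end{equation}

\begin{proposition}[Auxiliary-field integral]
\label{prop:dual}
Let $\mu_T$ be the law under which the real components $Q^l_{jk}$ are
independent centered Gaussians of variance $T_{jk}/(2N)$. Then
\[
 \cZ_N(z,w;T)=\int D(Q)^N\,d\mu_T(Q).
\]
\end{proposition}

\begin{proof}
In every class $P(z;X)=\Pf(zJ_N-Y)$. Here $Y=XJ_N$ in class $\AiiD$, and in
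the other two classes $Y$ has the $2\times2$ blocks
$\left(\begin{smallmatrix}0&X_{pq}\\-X_{qp}&0\end{smallmatrix}\right)$.
Take Grassmann variables $\psi_{pr},\phi_{pr}$, with $1\le p\le N$ and
$r=1,2$, and set
\[
 L(\psi)=\tfrac12\psi^TY\psi,\qquad
 \bar L(\phi)=\tfrac12\phi^T\bar Y\phi,\qquad
 b_{rs}=\sum_p\psi_{pr}\phi_{ps}.
\]
In classes $A$ and $\AiD$ we have $L=\sum X_{pq}\psi_{p1}\psi_{q2}$.
Inserting the covariances of the entries gives
\[
 -4N\,\E\,L(\psi)\bar L(\phi)=
 \begin{cases}
 (b_{11}+b_{22})^2,&\AiiD,\\
 4b_{11}b_{22},&A,\\
 4b_{11}b_{22}-4b_{12}b_{21},&\AiD.
 \end{cases}
\]
The four bilinears $B_l(\psi,\phi)=\sum_p\psi_p^Te_l\phi_p$ are
$b_{11}+b_{22}$, $i(b_{11}-b_{22})$, $b_{12}-b_{21}$, and
$i(b_{12}+b_{21})$. In each case the right side is therefore
$\sum_{l=1}^dB_l^2$.

Now take one set $\psi^j,\phi^j$ for each $X_j$, and compare
\[
 \ell=-\sum_j\bigl[L_j(\psi^j)+\bar L_j(\phi^j)\bigr],\qquad
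 \ell'=i\sum_{j,k,l}Q^l_{jk}B_l(\psi^j,\phi^k).
\]
Both are linear in centered Gaussian variables, with commuting nilpotent
coefficients, and
\[
 \tfrac12\E\ell^2
 =-\frac1{4N}\sum_{j,k,l}T_{jk}B_l(\psi^j,\phi^k)^2
 =\tfrac12\E\ell'^2 .
\]
Hence $\E e^\ell=\E e^{\ell'}$. By the Berezin formula, $\cZ_N$ is the
Grassmann integral of
\[
 \exp\Bigl\{\sum_{p,j}\bigl(z_j\psi^j_{p1}\psi^j_{p2}
 +w_j\phi^j_{p1}\phi^j_{p2}\bigr)\Bigr\}\,\E e^\ell .
\]
Replace $\ell$ by $\ell'$. At fixed $Q$ the integral factorizes over the
$N$ values of $p$, and each factor is the Pfaffian \eqref{eq:D}. No signs
arise, since the variables are reordered in pairs.
\end{proof}

\begin{remark}
These are the three integrals of \cite[Proposition~5.1]{Fyo}. Over $\R$ and
$\C$, the matrix $\hat Q$ splits as $Q\oplus\bar Q$. The two resulting
factors in \eqref{eq:Dsquare} agree by transposition, so
$D=\det\left(\begin{smallmatrix}Z&iQ\\iQ^\dagger&W\end{smallmatrix}\right)$.
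Over $\HH$, renaming $(\psi_{p1},\psi_{p2},\phi_{p1},\phi_{p2})$ as
$(\bar\psi,-\psi,\chi,\bar\chi)$ turns \eqref{eq:D} into the Pfaffian $p_Z$
of that paper. In each case the value at $Q=0$ fixes the sign.
\end{remark}

\section{From the auxiliary field to the compact group}

\subsection{An exact translation}

Suppose that all $z_j$ and $w_j$ are positive. For $U\in G$ and positive
definite $S$ over $\F$, define
\begin{equation}
 R=(W^{-1/2}SW^{-1/2})^{1/2}\,W^{1/2},\qquad
 M=W^{1/2}U^\dagger ZUW^{1/2}.
 \label{eq:RM}
\end{equation}
Then $M$ is positive definite, and
\begin{equation}
 R^\dagger R=S,\qquad RW^{-1}R^\dagger=W^{-1/2}SW^{-1/2},\qquad
 \tr M=\sum_{j,k}z_jw_k|U_{jk}|^2 .
 \label{eq:RMprop}
\end{equation}
On the positive definite cone put $f(S)=\det S\,e^{-\tr S}$, and let
$\rho_N=f^N/\int f^N$ be the corresponding probability density.

\begin{proposition}[Translation identity]
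\label{prop:shift}
There is a constant $C_N>0$, independent of $z,w,T$, such that for positive
$z_j,w_j$,
\begin{equation}
 \cZ_N(z,w;T)=C_N\prod_{j,k}T_{jk}^{-d/2}
 \int_Ge^{N\tr M}\int_{S>0}\rho_N(S+M)\,h(S,U)\,dS\,dU,
 \label{eq:shift}
\end{equation}
where
$h(S,U)=(\det S)^{d/2-1}\exp\{-\sum_{j,k}\tau_{jk}|(UR)_{jk}|^2\}$.
\end{proposition}

\begin{proof}
Let $\mu$ be the Gaussian law in (W). Then
\[
 d\mu_T(Q)=\prod_{j,k}T_{jk}^{-d/2}e^{-\tau_{jk}|Q_{jk}|^2}\,d\mu(Q).
\]
Under $\mu$, set $S=Q^\dagger Q$ and $U=QR^{-1}$. The first identity in
\eqref{eq:RMprop} shows that $U\in G$. For $V\in G$, the map $Q\mapsto VQ$
preserves $\mu$, fixes $S$, and sends $U$ to $VU$. Thus $U$ is Haar
distributed and independent of $S$.

By the second identity,
$QW^{-1}Q^\dagger=UW^{-1/2}SW^{-1/2}U^\dagger$, so \eqref{eq:Dsquare} reads
$D(Q)^2=\det(\hat S+\hat M)$. The right side of \eqref{eq:Dsquare} is
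positive for every $Q$, and $D(0)>0$. Hence $D>0$ by continuity, and
\[
 D(Q)=\det(S+M).
\]
Insert this and (W) into Proposition~\ref{prop:dual}, and use
\[
 \det(S+M)^Ne^{-N\tr S}=e^{N\tr M}f(S+M)^N. \qedhere
\]
\end{proof}

\subsection{The limit for positive arguments}

The density $\rho_N$ concentrates at the identity matrix, so the inner
integral in \eqref{eq:shift} simply evaluates $h$ at a point. In the next
statement $N$ may tend to infinity along any subsequence.

\begin{proposition}[Positive arguments]
\label{prop:positive}
Suppose that the positive numbers $z_j,w_j$ all tend to $b\in[0,1)$, that
$\max_jw_j\le2\min_jw_j$, and that $\tau$ stays bounded. With $\chi=1-b^2$,
\begin{equation}
 \cZ_N(z,w;T)=C_N\,\chi^\nu\,\cJ(Nzw^T-\chi\tau)\,[1+o(1)].
 \label{eq:positive}
\end{equation}
\end{proposition}

\begin{proof}
Fix $0<\delta<\chi/2$. The function $f$ is the product of
$\lambda e^{-\lambda}$ over the eigenvalues of its argument, so its
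supremum $\theta$ over $\|S-\1\|\ge\delta$ is less than $f(\1)$. Choose
$\theta<\theta'<f(\1)$. Since
$\int f^N\ge\theta'^N\operatorname{vol}\{f>\theta'\}$, there are
$\varepsilon_N\to0$ such that
\begin{equation}
 \rho_N(S)\le\varepsilon_Nf(S)\qquad\text{whenever }\|S-\1\|\ge\delta .
 \label{eq:conc}
\end{equation}
For large $N$ we have $\|M-b^2\1\|\le\delta$ for every $U$, and in
particular $0<M\le\1$.

By \eqref{eq:conc}, the region $\|S+M-\1\|\ge\delta$ contributes to the
inner integral in \eqref{eq:shift} at most
\[
 \varepsilon_N\int_{S>0}\det(S+\1)\,(\det S)^{d/2-1}e^{-\tr S}\,dS .
\]
This tends to zero, because the integral is a constant multiple of a
Wishart moment.

The ball $\|S+M-\1\|<\delta$ lies in the set $\|S-\chi\1\|\le2\delta$,
which is inside the cone. By \eqref{eq:conc}, its mass under
$\rho_N(S+M)\,dS$ tends to $1$, and this mass does not depend on $U$. Now
$R$ is continuous in $(S,W)$ and equals $\sqrt\chi\,\1$ at $S=\chi\1$. It
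is also unchanged when $W$ is multiplied by a positive scalar, so in
evaluating $R$ we may assume that $W$ lies in the compact set
$\1\le W\le2\cdot\1$. Consequently, on this ball, $h$ differs from
\[
 h_0(U)=\chi^\nu\exp\Bigl\{-\chi\sum_{j,k}\tau_{jk}|U_{jk}|^2\Bigr\}
\]
by an amount which tends to zero with $\delta$, uniformly in $N$ and $U$.

Since $h_0$ is bounded above and away from zero, the inner integral is
$h_0(U)[1+o(1)]$, uniformly in $U$. Integrate against the positive weight
$e^{N\tr M}$, and use \eqref{eq:RMprop} and $T_{jk}\to1$.
\end{proof}

\subsection{Complex arguments}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Multiplying all the $X_j$ by a common phase preserves their joint law, and
$P$ is homogeneous in $(z,X)$. Hence $\cZ_N$ is invariant under
$(z,w)\mapsto(e^{i\vartheta}z,e^{-i\vartheta}w)$, and we may assume
$z_0\ge0$. By compactness, it suffices to prove \eqref{eq:many}, locally
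uniformly in $\zeta,\eta$, along sequences with $z_0\to b\in[0,1)$ and
$\tau\to\tau_*$. Put $\chi=1-b^2$, and call the left side
$F_N(\zeta,\eta)$. It is an entire function.

For $\zeta,\eta\in[1,2]^m$, the hypotheses of
Proposition~\ref{prop:positive} hold, even if $z_0=0$. We have
\[
 Nz_jw_k=Nz_0^2+\sqrt Nz_0(\zeta_j+\eta_k)+\zeta_j\eta_k ,
\]
and the rows and columns of $(|U_{jk}|^2)$ sum to $1$. The first two terms
therefore give exactly the exponential in the denominator of
\eqref{eq:many}, and
\begin{equation}
 F_N(\zeta,\eta)\longrightarrow\chi^\nu\cJ(\zeta\eta^T-\chi\tau_*)
 \qquad\text{on }[1,2]^{2m}.
 \label{eq:cube}
\end{equation}

It remains to bound $F_N$. For each $r<1$ there is a constant $K$ such
that, for large $N$,
\begin{equation}
 \E|P(x;X)|^{2m}\le KC_Ne^{mN|x|^2}\qquad(x\in\C,\ |x|\le r).
 \label{eq:moment}
\end{equation}
Indeed, by rotation invariance and continuity we need only consider
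$0<x\le r$. Apply Proposition~\ref{prop:positive} with $z_j=w_j=x$ and
$\tau=0$, for which $\cJ=e^{mNx^2}$. Along any sequence $x\to x_*\in[0,r]$,
the ratio of the left side to $C_Ne^{mNx^2}$ tends to $(1-x_*^2)^\nu$.
Compactness gives \eqref{eq:moment}.

Fix $r\in(b,1)$. For bounded $\zeta,\eta$ and large $N$, H\"older's
inequality for the $2m$ factors in \eqref{eq:Z} now gives
\[
 |\cZ_N(z,w;T)|\le
 KC_N\exp\Bigl\{\frac N2\sum_j\bigl(|z_j|^2+|w_j|^2\bigr)\Bigr\}.
\]
Expanding the squares, we find
\[
 |F_N(\zeta,\eta)|\le
 K\exp\Bigl\{\frac12\sum_j\bigl(|\zeta_j|^2+|\eta_j|^2\bigr)\Bigr\}.
\]
Thus the $F_N$ are locally bounded. By (V), the convergence in
\eqref{eq:cube} holds locally uniformly on $\C^{2m}$.
\end{proof}

\subsection{Two times and the variable \texorpdfstring{$u+a$}{u+a}}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $m=2n$, and write $\zeta_j=\zeta_0+\sigma_j\omega/2$ and
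$\eta_j=\eta_0+\sigma_j\tilde\omega/2$, where $\omega=\zeta_+-\zeta_-$ and
$\tilde\omega=\eta_+-\eta_-$. The assumption on $\alpha_N$ gives
\[
 \chi_0\tau_{jk}=\frac a4(1-\sigma_j\sigma_k)+O(N^{-1}).
\]
Using $\sum_j\sigma_j=0$ and the row and column sums of $(|U_{jk}|^2)$, we
obtain
\[
 \cJ(\zeta\eta^T-\chi_0\tau)
 =e^{2n\zeta_0\eta_0}\,e^{-na/2}\,\cI_n(\omega\tilde\omega+a)+O(N^{-1}).
\]
The denominator of the ratio corresponds to the same $\zeta_0,\eta_0$, with
$\omega=\tilde\omega=0$ and $\tau=0$. It has the same normalizing factor in
\eqref{eq:many}, and its main term $\chi_0^\nu e^{2n\zeta_0\eta_0}$ is
bounded away from zero. Division gives \eqref{eq:twocomplex}. For large $N$
the ratio is holomorphic on any given bounded polydisk, so Cauchy's formula
gives the assertion about derivatives. Finally, \eqref{eq:two} is the case
$\zeta_0=\eta_0=0$, $\tilde\omega=\bar\omega$. There the error is also a
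relative one, because $\cI_n$ is continuous and positive on $\R$.
\end{proof}

\begin{remark}[A normalization check]
In class $A$ with $n=1$ and $z_\pm=0$, we have
$D=|Q_{11}Q_{22}-Q_{12}Q_{21}|^2$. The binomial theorem shows that the
ratio in \eqref{eq:two} is exactly $(N+1)^{-1}\sum_{k=0}^N\alpha_N^{2k}$,
which tends to $\int_0^1e^{-at}\,dt$. This equals $e^{-a/2}\cI_1(a)$,
because $|U_{12}|^2$ is uniform on $[0,1]$ for Haar distributed $U\in U(2)$.
\end{remark}

\section{Discussion}

Identity \eqref{eq:shift} separates the two contributions to $u+a$. The
spectral separation enters through $e^{N\tr M}$, which is exact at finite
$N$ and makes no reference to the point where $S$ concentrates. This is why
the coefficient of $u$ does not depend on $z_0$, a fact obtained in
\cite{Fyo} by integrating out the radial fluctuations. The temporal
separation enters through a bounded weight, evaluated at $S=\chi_0\1$, and
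so it carries the factor $\chi_0$. The Wishart factor $(\det S)^{d/2-1}$,
evaluated at the same point, gives the profile $\chi_0^\nu$ found at
coincident arguments in \cite{AAKP,KKR,For}. It cancels from the two-time
ratio.

The argument needs an integer number of characteristic polynomials, because
that number is the size of the auxiliary matrix. The two-time density
kernels proposed in \cite{Fyo} for $\AiD$ and $\AiiD$ still depend on the
continuation to $n=0$.

\end{document}
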